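\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage[margin=2.7cm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{LGF}{The Landau--Gonek Formula}
\newtheorem*{pcc}{Montgomery's Pair Correlation Conjecture}
\numberwithin{equation}{section}

\newcommand{\g}{\gamma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Av}{\operatorname{Av}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The central limit theorem near the nontrivial zeros]
{A Short Proof of the Central Limit Theorem for the Logarithm of the
Zeta-function Near its Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

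\begin{document}

\begin{abstract}
On the Riemann hypothesis and Montgomery's Pair Correlation Conjecture,
\c{C}i\c{c}ek showed that $\log|\zeta(\rho+z)|$, suitably centred, is approximately
Gaussian when $z$ is small and $\rho$ ranges over the zeros up to height $T$, with
error $O((\log\log\log T)^2/\sqrt{\log\log T})$. We give a short proof, in which the
Landau--Gonek formula acts as a small change of measure and no moments of
$\log\zeta$ are needed. It also yields her theorems on $\arg\zeta(\rho+z)$ and
$\log|\zeta'(\rho)|$, shows that pair correlation matters only when $\Re z$ is very
small, and supplies a necessary correction to the centring for very small
non-real~$z$.
\end{abstract}

\maketitle

\section{Introduction}

Selberg's central limit theorem \cite{Selberg46} says that, for $t$ chosen at random
from $[T,2T]$, the real and imaginary parts of $\log\zeta(\frac12+it)$ are close to
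Gaussian variables of mean $0$ and variance $\frac12\log\log T$. Put
\[
L=\log T,\qquad V=\log\log T,\qquad \ell=\log\log\log T .
\]
By the work of Selberg and Tsang \cite{Tsang}, the error in the distribution function
is $O(\ell^2/\sqrt V)$ for the real part and $O(\ell/\sqrt V)$ for the imaginary part.

Hejhal \cite{H} sampled at the zeros instead. Under the Riemann hypothesis (RH) and
hypotheses on the spacing and simplicity of the zeros, he found the same limit law for
$\log(|\zeta'(\rho)|/L)$. \c{C}i\c{c}ek \cite{C} then obtained the Selberg--Tsang error
terms both in Hejhal's theorem and for $\log\zeta(\rho+z)$ with $z$ small. Her method
has since been carried over to Dirichlet $L$-functions by \c{C}i\c{c}ek, Gonek and
Kirila \cite{CGK}. The purpose of this paper is to give a much shorter proof of the
three central limit theorems of \cite{C}.

We list the zeros $\rho=\frac12+i\g$ with multiplicity, write
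$0<\g_1\le\g_2\le\cdots$ for the positive ordinates, and let $N(T)\sim TL/2\pi$ be the
number of these up to $T$. For a real-valued function $W$ of the zeros, set
\[
\Delta(W)=\sup_{a<b}\bigg|\frac1{N(T)}\#\Big\{0<\g\le T:\frac{W}{\sqrt{V/2}}\in[a,b]\Big\}
-\frac1{\sqrt{2\pi}}\int_a^be^{-x^2/2}\,dx\bigg| .
\]
The spacing of the zeros enters through the following conjecture \cite{Montgomery}.

\begin{pcc}
For an interval $I$, the number of pairs $n\ne n'$ with $\g_n,\g_{n'}\le T$ and
$(\g_{n'}-\g_n)L/2\pi\in I$ is asymptotic to
\[
N(T)\int_I\Big(1-\frac{\sin^2\pi x}{(\pi x)^2}\Big)\,dx .
\]
\end{pcc}

As in \cite{C}, the resulting upper bound $O(|I|N(T))$ is understood to apply to
intervals that vary with $T$. The proof of \cite[Proposition 4.4]{C} uses it for
arbitrarily short intervals about the point determined by $v=\Im z$. We need it for
just one of those intervals:
\begin{equation}\label{PC}
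\#\Big\{n\ne n':\ \g_n,\g_{n'}\le T,\ \ 0<|\g_{n'}-\g_n-v|<\frac1{VL}\Big\}
\ll\frac{N(T)}{V}.
\end{equation}
We show in the Final Comments that some quantitative input of this kind is unavoidable.

Following \cite{C}, let $\Psi(T)=\sum_{p\le T}1/p=V+O(1)$ and
$X=T^{1/(16\Psi(T)^6)}$, and for $z=u+iv$ let
\[
M_X(\rho,z)=m(\rho+iv)\Big(\log\frac{eu\log X}{4}-\frac{u\log X}{4}\Big),
\]
where $m(s)\ge0$ is the order of vanishing of $\zeta$ at $s$. We also put
\[
\kappa(z)=0\quad\text{if } v=0,\qquad
\kappa(z)=\max\Big(0,\,\log\frac1{|z|L}\Big)\quad\text{if } v\ne0 .
\]

\begin{thm}\label{thm:re}
Assume RH and Montgomery's Pair Correlation Conjecture, of which only \eqref{PC} is
used. Let $z=u+iv$ with $0<u\le1/\log X$ and $v=O(1/\log X)$. Then
\begin{equation}\label{main}
\Delta\big(\log|\zeta(\rho+z)|-M_X(\rho,z)+\kappa(z)\big)
\ll\frac{(\log\log\log T)^2}{\sqrt{\log\log T}} .
\end{equation}
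The term $\kappa(z)$ may be omitted if and only if $\kappa(z)\ll\ell^2$.
If $u\ge1/(V^cL)$ for a fixed $c\geq 1$, then RH alone suffices.
\end{thm}

Theorem 1.1 of \cite{C} is \eqref{main} for $0<u\ll1/L$, stated without $\kappa(z)$.
Theorem \ref{thm:re} therefore recovers that statement for all the shifts for which it
is true. It is easy to see directly that some shifts must be excluded. Take $u=1/T$ and
a number $0<v\le1/T$ that is not a difference of two ordinates. Then $M_X(\rho,z)=0$,
while the convexity bound for $\zeta'$ gives $\zeta(\rho+z)\ll T^{-1/2}$ for every
$0<\g\le T$. The term $\kappa(z)$ accounts for the zero $\rho$ itself, which is left
out of the count in \cite[Proposition 4.4]{C}.

The other two theorems of \cite{C} come from the same argument.

\begin{thm}\label{thm:im}
Assume RH. For $z$ as in Theorem \ref{thm:re}, we have
$\Delta(\arg\zeta(\rho+z))\ll\ell/\sqrt V$.
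\end{thm}

\begin{thm}\label{thm:der}
Assume RH and that the zeros are simple. Suppose that for some fixed $\alpha\in(0,1]$,
\begin{equation}\label{Ha}
\#\{\g_n\le T:\g_{n+1}-\g_n\le\delta/L\}\ll\delta^{\alpha}N(T)
\quad\text{uniformly for } 0<\delta<1 .
\end{equation}
Then $\Delta\big(\log(|\zeta'(\rho)|/\log T)\big)\ll\ell^2/\sqrt V$.
\end{thm}

Condition \eqref{Ha} is Hypothesis $\mathscr H_\alpha$ in the form in which
\cite[Proposition 6.1]{C} applies it.

We keep the outline common to \cite{Tsang} and \cite{C}: approximate $\log\zeta$ by a
Dirichlet polynomial, shorten the polynomial, and compare its characteristic function
with that of a random model. (See also Wahl \cite{Wahl} for the continuous case.) There
are three savings.

First, the Landau--Gonek formula says that the average over the zeros is the
expectation in the model against a signed density $1-D$. The secondary term encoded by
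$D$ is already present in \cite[Lemma 5.1]{C}, where it is then followed prime by prime
through a Taylor expansion and a product of Bessel functions. We observe that $D$ is
small in $L^2$, so that the Cauchy--Schwarz inequality removes it in one line.

Second, we do not estimate moments of $\log|\zeta(\rho+z)|$ or of the remainders in its
approximate formula. We discard the zeros at which either of two Dirichlet polynomials
is large, using the same lemma that gives the Gaussian law, and then argue pointwise.

Third, a single positive sum from the Hadamard product controls both the neighbouring
zeros and the multiplicities. So Korol\"ev's theorem on multiple zeros, used in
\cite{C}, is not required, and pair correlation is invoked at one scale only. Moving
off the critical line by the Hadamard product is a familiar device; see Soundararajan
\cite{Sound} and Radziwi{\l}{\l} and Soundararajan \cite{RS}.

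Beyond standard estimates for primes and for $N(T)$, we quote four results, each stated
where it is used: the partial fraction formula for $\zeta'/\zeta$, Selberg's identity,
the Landau--Gonek formula and Esseen's smoothing inequality. Section \ref{sec:approx}
contains the pointwise formulas and Section \ref{sec:moments} the lemma on averages.
The theorems are proved in Sections \ref{sec:proof} and \ref{sec:der}.

From now on RH is assumed and $T$ is large. The letter $p$ denotes a prime, and
$\log\zeta$ is defined by continuation along horizontal lines from $+\infty$. Implied
constants depend at most on $c$, $\alpha$ and the constants in the hypotheses.

\section{Approximate Formulas}\label{sec:approx}

We fix the parameters
\[
k=2\lceil\ell\rceil,\qquad Y=T^{1/(8k)},\qquad h=\frac1{\log Y}=\frac{8k}{L}.
\]
Thus $hL\asymp\ell$, $X\le Y$ and $1/L\le h\le1/\log X$. For $n\le Y^2$ let
$\Lambda_Y(n)=\Lambda(n)\min\{1,h\log(Y^2/n)\}$. In this section $\sqrt T\le t\le2T$
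and $s_w=\frac12+w+it$. Sums over $\rho'=\frac12+i\g'$ run over all nontrivial zeros,
with multiplicity, and in them $d$ stands for $t-\g'$. Define
\[
A(t)=h\sum_{n\le Y^2}\frac{\Lambda_Y(n)}{n^{s_h}},\qquad
B_w(t)=\sum_{2\le n\le Y^2}\frac{\Lambda_Y(n)}{n^{s_w}\log n},\qquad
Z(t)=\sum_{\rho'}\frac{h^2}{h^2+d^2},
\]
and let $H(t)=|A(t)|+\ell$.

For $0<w\le1$, the partial fraction formula \cite[(2.12.7)]{T} and Stirling's formula
give
\begin{equation}\label{hadamard}
\frac{\zeta'}{\zeta}(s_w)=\sum_{\rho'}\Big(\frac1{w+id}+\frac1{\rho'}\Big)+O(L),
\qquad
\Re\frac{\zeta'}{\zeta}(s_w)=\sum_{\rho'}\frac{w}{w^2+d^2}+O(L).
\end{equation}
Selberg's identity \cite[Theorem 14.20]{T} states that, away from the zeros and the pole,
\begin{multline*}
\frac{\zeta'}{\zeta}(s)+\sum_{n\le Y^2}\frac{\Lambda_Y(n)}{n^s}
=h\sum_{\rho'}\frac{Y^{\rho'-s}-Y^{2(\rho'-s)}}{(s-\rho')^2}\\
+h\,\frac{Y^{2(1-s)}-Y^{1-s}}{(1-s)^2}
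+h\sum_{n\ge1}\frac{Y^{-2n-s}-Y^{-2(2n+s)}}{(2n+s)^2}.
\end{multline*}
The next lemma and the second half of Lemma \ref{lem:shift} are Selberg's
\cite{Selberg44} (see \cite[\S14.21]{T}). We include their proofs.

\begin{lem}\label{lem:selberg}
We have $Z(t)\ll H(t)$ and $h\,\frac{\zeta'}{\zeta}(s_h)\ll H(t)$. For $w\ge h$,
\[
\log\zeta(s_w)=B_w(t)+O(H(t)).
\]
\end{lem}

\begin{proof}
Since $t^2\ge Y$, Selberg's identity shows that for $w\ge h$,
\begin{equation}\label{selberg}
\bigg|\frac{\zeta'}{\zeta}(s_w)+\sum_{n\le Y^2}\frac{\Lambda_Y(n)}{n^{s_w}}\bigg|
\le(Y^{-w}+Y^{-2w})\frac{Z(t)}h+O(Y^{-w}).
\end{equation}
Take $w=h$. By \eqref{hadamard} we have
$h\Re\frac{\zeta'}{\zeta}(s_h)=Z(t)+O(\ell)$, so
\[
Z(t)\le|A(t)|+(e^{-1}+e^{-2})Z(t)+O(\ell).
\]
As $e^{-1}+e^{-2}<1$, the first claim follows, and \eqref{selberg} then gives the
second. For the third, integrate \eqref{selberg} from $w$ to $\infty$.
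\end{proof}

\begin{lem}\label{lem:shift}
Let $u>0$, $w=\max(u,h)$ and
$\displaystyle g(d)=\frac12\log\frac{w^2+d^2}{u^2+d^2}\ge0$. Then
\[
\log|\zeta(s_u)|=\Re B_w(t)-\sum_{\rho'}g(d)+O(H(t)),\qquad
\arg\zeta(s_u)=\Im B_w(t)+O(H(t)).
\]
\end{lem}

\begin{proof}
If $u\ge h$, then $g=0$ and this is Lemma \ref{lem:selberg}. Otherwise $w=h$, and that
lemma gives
\[
\log\zeta(s_u)=B_h(t)-\int_u^h\frac{\zeta'}{\zeta}(s_x)\,dx+O(H(t)).
\]
By \eqref{hadamard}, the real part of the integral is $\sum_{\rho'}g(d)+O(\ell)$.
Also by \eqref{hadamard}, for $0<x\le h$,
\[
\Big|\Im\frac{\zeta'}{\zeta}(s_x)-\Im\frac{\zeta'}{\zeta}(s_h)\Big|
\le\sum_{\rho'}\frac{h^2}{h^2+d^2}\cdot\frac{|d|}{x^2+d^2}+O(L).
\]
Since $\int_0^\infty|d|(x^2+d^2)^{-1}dx\le\pi/2$, the imaginary part of the integral is
$\ll h|\frac{\zeta'}{\zeta}(s_h)|+Z(t)+\ell\ll H(t)$.
\end{proof}

\section{A Moment Calculation}\label{sec:moments}

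Write $\Av f=N(T)^{-1}\sum_{0<\g\le T}f(\g)$. Under RH, Gonek's uniform version
\cite{Gonek} of a formula of Landau takes the following form.

\begin{LGF}
For $r>1$,
\[
\sum_{0<\g\le T}r^{i\g}=-\frac T{2\pi}\frac{\Lambda(r)}{\sqrt r}
+O\Big(\sqrt r\log(2rT)\log\log(3r)+\frac{\sqrt r\log r}{\langle r\rangle}
+\frac{\log 2T}{\sqrt r\log r}\Big).
\]
Here $\Lambda(r)=0$ unless $r$ is a prime power, and $\langle r\rangle$ is the least
value of $|r-q|$ over prime powers $q\ne r$.
\end{LGF}

If $r=m/n$ with integers $1\le n<m\le T^{1/4}$, then $\langle r\rangle\ge1/n$ and
$\log r\ge1/m$, so the error term is $O(T^{1/4}L^2)$.

Let the $U(p)$ be independent random variables, uniform on the unit circle, and extend
$U$ to a homomorphism on the multiplicative group of positive rationals. For $y\ge2$ put
\[
D_y=\frac{T}{\pi N(T)}\Re\sum_{p\le y}\sum_{\nu\ge1}\frac{\log p}{p^{\nu/2}}\,U(p)^\nu .
\]
The variables $U(r)$ are orthonormal, so
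\begin{equation}\label{D}
\E D_y=0,\qquad
\E D_y^2\ll\frac1{L^2}\sum_{p\le y}\frac{\log^2p}{p-1}\ll\Big(\frac{\log y}{L}\Big)^2 .
\end{equation}
Now let $r=m/n$, where $m,n\le T^{1/4}$ have no prime factor exceeding $y$. Then
\begin{equation}\label{transfer}
\Av r^{-i\g}=\E\big[U(r)(1-D_y)\big]+O(T^{-3/4}L).
\end{equation}
Indeed, for $r=1$ the average and the expectation both equal $1$. For $r>1$ the
expectation is $-T\Lambda(r)/(2\pi N(T)\sqrt r)$, so \eqref{transfer} is the conjugate
of the Landau--Gonek formula. The case $r<1$ follows by conjugating again.

\begin{lem}\label{lem:moments}
Let $j\ge1$ be an integer and let $y\ge2$ satisfy $y^j\le T^{1/4}$. Let the complex
numbers $a_n$ be supported on the prime powers $n\le y$, with $|a_n|\le1$. Put
\[
F(\g)=\Re\sum_na_nn^{-i\g},\qquad F_*=\Re\sum_na_nU(n),\qquad
S=\sum_p\Big(\sum_{\nu\ge1}|a_{p^\nu}|\Big)^2 .
\]
Then, with absolute implied constants,
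\begin{equation}\label{mom1}
\Av F^j=\E\big[F_*^j(1-D_y)\big]+O(T^{-1/3}),
\end{equation}
and if $j$ is even,
\begin{equation}\label{mom2}
\Av F^j+\E\big[F_*^j\,|1-D_y|\big]\ll2^jj!\,e^{S/4}.
\end{equation}
\end{lem}

\begin{proof}
Multiplying out gives $F^j=\sum_rc_rr^{-i\g}$ and $F_*^j=\sum_rc_rU(r)$ with the same
coefficients. Each $r$ is admissible in \eqref{transfer}, and
$\sum_r|c_r|\le y^j\le T^{1/4}$. This proves \eqref{mom1}.

Let $F_p$ be the part of $F_*$ coming from the powers of $p$. These variables are
independent, have mean zero, and satisfy $|F_p|\le b_p=\sum_\nu|a_{p^\nu}|$. By the
convexity of the exponential on $[-b_p,b_p]$, we have
$\E e^{\pm F_p}\le\cosh b_p\le e^{b_p^2/2}$ (this is Hoeffding's argument
\cite{Hoeffding}). Hence
\[
\E F_*^{2j}\le(2j)!\,\E\cosh F_*\le(2^jj!)^2e^{S/2}.
\]
The Cauchy--Schwarz inequality and \eqref{D} now bound the second term of \eqref{mom2},
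and \eqref{mom1} then bounds the first.
\end{proof}

\begin{cor}\label{cor:tail}
Let $a_n$ be as in Lemma \ref{lem:moments}, with $y=Y^2$ and $S\ll\ell$. Then
$\sum_na_nn^{-i\g}\ll\ell$ for all but $O(N(T)/V)$ of the ordinates $0<\g\le T$.
\end{cor}

\begin{proof}
Since $Y^{2k}=T^{1/4}$, we may take $j=k$ in \eqref{mom2}. The proportion of $\g$ with
$|F(\g)|>Ck$ is then $\ll(2/C)^ke^{S/4}$. As $S\ll k$, this is at most
$e^{-k}\le1/V$ for a large enough constant $C$. For the imaginary part, replace $a_n$
by $-ia_n$.
\end{proof}

\section{Proof of Theorems \ref{thm:re} and \ref{thm:im}}\label{sec:proof}

\subsection{The Distribution of the Prime Sum}
Let $P(t)=\sum_{p\le X}p^{-1/2-it}$.

\begin{prop}\label{prop:gauss}
Let $v$ be real, and let $F(\g)$ be the real or the imaginary part of $P(\g+v)$.
Suppose that $|W-F|\le R$ at all but $\varepsilon N(T)$ of the zeros with $0<\g\le T$.
Then
\[
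\Delta(W)\ll\frac{R+\ell}{\sqrt V}+\varepsilon .
\]
\end{prop}

\begin{proof}
We use Lemma \ref{lem:moments} with $y=X$. Here $S=\sum_{p\le X}1/p=V+O(\ell)$, and
$F_*=\sum_{p\le X}p^{-1/2}\cos\theta_p$ with independent uniform angles $\theta_p$. Let
$K=2\lceil V\rceil$, so that $X^K\le T^{1/4}$, and let $\omega$ be real with
$|\omega|\le\frac14$. For real $x$,
\[
\Big|e^{ix}-\sum_{j<K}\frac{(ix)^j}{j!}\Big|\le\frac{x^K}{K!}.
\]
Apply this with $x=\omega F$ and $x=\omega F_*$. The terms $j=0$ agree because
$\E D_X=0$. Using \eqref{mom1} for $1\le j<K$ and \eqref{mom2} for the remainders, we
obtain
\[
\Av e^{i\omega F}-\E\big[e^{i\omega F_*}(1-D_X)\big]
\ll|\omega|T^{-1/3}+(2|\omega|)^Ke^{S/4}\ll\frac{|\omega|}V .
\]
We may drop $D_X$, since by \eqref{D}
\[
\big|\E[e^{i\omega F_*}D_X]\big|=\big|\E[(e^{i\omega F_*}-1)D_X]\big|
\le|\omega|\big(\E F_*^2\;\E D_X^2\big)^{1/2}
\ll|\omega|\sqrt V\,\frac{\log X}{L}\ll\frac{|\omega|}V .
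\]
By independence,
\[
\E e^{i\omega F_*}
=\prod_{p\le X}\Big(1-\frac{\omega^2}{4p}+O\Big(\frac{\omega^4}{p^2}\Big)\Big)
=e^{-(V+O(\ell))\omega^2/4}
=e^{-V\omega^2/4}+O\big(\ell\omega^2e^{-V\omega^2/8}\big).
\]
Altogether, $\Av e^{i\omega F}=e^{-V\omega^2/4}+O(|\omega|\ell/\sqrt V)$ for
$|\omega|\le\frac14$.

Esseen's inequality \cite[Theorem II.7.16]{Ten} states that if $G_1,G_2$ are
distribution functions with characteristic functions $\varphi_1,\varphi_2$, and $G_2$
has a bounded derivative, then for every $\Omega>0$
\[
\sup|G_1-G_2|\ll\frac{\sup|G_2'|}{\Omega}
+\int_{-\Omega}^{\Omega}\Big|\frac{\varphi_1(\omega)-\varphi_2(\omega)}{\omega}\Big|\,d\omega .
\]
Let $G_1$ be the distribution function of $F$ over the zeros, let $G_2$ be that of the
Gaussian with mean $0$ and variance $V/2$, and take $\Omega=\frac14$. Since
$G_2'\ll1/\sqrt V$, we get $\sup|G_1-G_2|\ll\ell/\sqrt V$. Finally, the proportion of
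zeros with $W\le x$ lies between $G_1(x-R)-\varepsilon$ and $G_1(x+R)+\varepsilon$, and
$G_2(x\pm R)=G_2(x)+O(R/\sqrt V)$.
\end{proof}

\subsection{Completing the Proofs}
Let $t=\g+v$ and $w=\max(u,h)$, so that $|v|\le1$ and $h\le w\le1/\log X$. Regard
$A(t)$ and $B_w(t)-P(t)$ as polynomials $\sum_{n\le Y^2}a_nn^{-i\g}$. Because
$xe^{-x}\le1$ and $1-e^{-x}\le x$, both satisfy
\[
|a_n|\le\frac1{\sqrt n}\quad\text{for all }n,\qquad
|a_p|\le\frac{\log p}{\sqrt p\,\log X}\quad\text{for }p\le X .
\]
So for both of them, Mertens' estimates give
\[
S\ll\sum_{p\le X}\frac{\log^2p}{p\log^2X}+\sum_{X<p\le Y^2}\frac1p+\sum_p\frac1{p^2}\ll\ell .
\]
By Corollary \ref{cor:tail}, all but $O(N(T)/V)$ of the zeros with $0<\g\le T$ have
$\g\ge\sqrt T+1$ and make both polynomials $O(\ell)$. Call these zeros \emph{good}. At
a good zero, Lemmas \ref{lem:selberg} and \ref{lem:shift} give $Z(t)\ll\ell$ and
\begin{align}
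\arg\zeta(\rho+z)&=\Im P(t)+O(\ell),\label{im}\\
\log|\zeta(\rho+z)|&=\Re P(t)-\sum_{\rho'}g(t-\g')+O(\ell).\label{re}
\end{align}
Theorem \ref{thm:im} follows from \eqref{im} and Proposition \ref{prop:gauss}. For
Theorem \ref{thm:re}, we divide the terms of the sum in \eqref{re} into three classes.

(a) \emph{The terms with $\g'=t$.} There are $m=m(\rho+iv)$ of them, and
$m\le Z(t)\ll\ell$. They add up to $m\log(w/u)$. Since $V^{-6}\ll w\log X\le1$,
\[
m\log\frac wu+M_X(\rho,z)=m\Big(\log\frac{ew\log X}4-\frac{u\log X}4\Big)\ll\ell^2 .
\]

(b) \emph{If $v\ne0$, the single term belonging to $\rho$ itself.} This is
$g(v)=\kappa(z)+O(\ell)$. Indeed, $g(v)=\kappa(z)=0$ if $u\ge h$, and otherwise
\[
0\le g(v)-\kappa(z)=\frac12\log\frac{h^2+v^2}{\max(|z|,1/L)^2}\le\frac12\log(1+h^2L^2).
\]

(c) \emph{All other terms.} Fix $c\ge1$, and call $\rho$ \emph{crowded} if some $\rho'$
in this class satisfies $|\rho+z-\rho'|<1/(V^cL)$. If $\rho$ is not crowded, then
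throughout the class
\[
g(d)\ll\ell\,\frac{h^2}{h^2+d^2},\qquad d=t-\g'.
\]
This is trivial for $u\ge h$. For $u<h$ we have $g(d)\le h^2/(2d^2)$ when $|d|\ge h$,
and $g(d)\le\log(\sqrt2\,hLV^c)\ll\ell$ when $|d|<h$. The class therefore contributes
$O(\ell Z(t))=O(\ell^2)$.

Thus every good zero that is not crowded satisfies
\begin{equation}\label{final}
\log|\zeta(\rho+z)|-M_X(\rho,z)+\kappa(z)=\Re P(\g+v)+O(\ell^2).
\end{equation}
If $u\ge1/(V^cL)$, then no zero is crowded. In general we take $c=1$. Each crowded zero
with $\g\le T-2$ then gives a pair counted in \eqref{PC}, and $N(T)-N(T-2)\ll L$, so
there are $O(N(T)/V)$ crowded zeros. In either case Proposition \ref{prop:gauss}, with
$R\ll\ell^2$ and $\varepsilon\ll1/V$, proves \eqref{main}.

It remains to see when $\kappa(z)$ can be omitted. By \eqref{main}, omitting it
replaces the Gaussian measure of $[a,b]$ by that of $[a+\tau,b+\tau]$, where
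$\tau=\kappa(z)/\sqrt{V/2}\ge0$. The change is $O(\tau)$ for every interval, and has
size $\gg\min(\tau,1)$ for $[a,b]=[0,1]$. So the bound survives exactly when
$\kappa(z)\ll\ell^2$. \qed

\section{Proof of Theorem \ref{thm:der}}\label{sec:der}

Take $v=0$, $0<u<h$ and $c=1/\alpha$. Then $w=h$, so the set of good zeros does not
depend on $u$. By \eqref{Ha} with $\delta=V^{-1/\alpha}$, only $O(N(T)/V)$ zeros lie
within $1/(V^cL)$ of another zero. At each remaining good zero, \eqref{final} holds
uniformly in $u$, with $m(\rho)=1$ and $\kappa(z)=0$. Letting $u\to0^+$ gives
\[
\log|\zeta'(\rho)|-\log\frac{e\log X}{4}=\Re P(\g)+O(\ell^2).
\]
Since $\log(\frac e4\log X)=\log L+O(\ell)$, Proposition \ref{prop:gauss} finishes the
proof. \qed

\section*{Final Comments}

Suppose that the Pair Correlation Conjecture is assumed for fixed intervals only.
Theorem \ref{thm:re} is unaffected when $u\ge1/(V^cL)$. For smaller $u$ and $v=O(1/L)$,
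covering a bounded range by short fixed intervals shows that the left-hand side of
\eqref{PC} is $o(N(T))$. Our proof then gives \eqref{main} with $o(1)$ on the right.

For the stated rate at all $u$, both our proof and that of \cite{C} use intervals that
shrink with $T$. In fact the conclusion itself implies a spacing bound at such a scale.
Let $v=0$ and $u=L^{-2}$, and let $\rho$ be a good zero with $0<|\g-\g'|\le L^{-2}$ for
some $\g'$. Then $g(\g-\g')\ge V$. As $g\ge0$, \eqref{re} and (a) give, on RH alone,
\[
\log|\zeta(\rho+u)|-M_X(\rho,u)\le\Re P(\g)-V+O(\ell^2).
\]
So either $\Re P(\g)>V/3$ or the left-hand side is less than $-V/3$. By Proposition
\ref{prop:gauss}, the estimate \eqref{main} therefore forces the proportion of zeros
having a distinct zero within distance $L^{-2}$ to be $O(\ell^2/\sqrt V)$.

\end{document}
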